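\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}

\title{Discreteness of optimizers of three-point $p$-frame energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study probability measures on $\Sph^{d-1}$ that minimize the three-point $p$-frame energy. Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk conjectured that such measures are discrete whenever $p$ is not an integer. We prove this conjecture on $\Sph^1$ and $\Sph^2$. In every dimension, we prove it for all $p>2$ outside a discrete set: each minimizer has finite support if $p$ is irrational, or a non-integer rational with denominator at least $d-1$. For the remaining non-integer $p>2$, the support has Hausdorff dimension at most $(d-1)/2$. The proof applies to energies with any number $n\ge3$ of inputs. Its main ingredient is a nonlinear Fredholm equation, extracted from the second variation, which places the support in a finite-dimensional analytic family. We continue this family into the complex domain and apply a maximum principle.
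\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to distribute mass on a sphere is to minimize an energy. In the classical setting \cite{BHS} the interactions are pairwise, and one minimizes
\[
\int_{\Sph^{d-1}}\int_{\Sph^{d-1}}K(x,y)\,d\mu(x)\,d\mu(y)
\]
over probability measures $\mu$. The \emph{$p$-frame potential} $K(x,y)=|x\cdot y|^p$, which originates in \cite{BF,EO}, shows how delicately the answer can depend on the kernel. If $p$ is an even integer, the uniform measure $\sigma$ is a minimizer. For other values of $p$, all minimizers that have been determined are finite configurations, such as tight designs and the $600$-cell \cite{BGMPV1}.

A theory of energies with three or more inputs was initiated by Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{BFGMPV1}. In \cite{BFGMPV2} they studied the three-point $p$-frame energy, which is the case $n=3$ of
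\begin{equation}\label{eq:energy}
I(\mu)=\int_{\Sph^{d-1}}\cdots\int_{\Sph^{d-1}}\ \prod_{1\le i<j\le n}|x_i\cdot x_j|^p\,d\mu(x_1)\cdots d\mu(x_n).
\end{equation}
The present paper concerns the supports of the minimizers of \eqref{eq:energy}.

\subsection{Discreteness for two-point energies}
It was conjectured in \cite{BGMPV2} that all minimizers of the two-point $p$-frame energy are discrete when $p\notin2\mathbb N$, and it was shown there that their supports have empty interior. The work closest to ours is that of Park \cite{Pa}. It shows that two-point minimizers have finite support when $p$ is rational with denominator at least $d$. For irrational $p$ it reaches the same conclusion under the hypothesis that the kernel has finite rank on the support. Both papers use the fact that $|x\cdot y|^p$ is positive semidefinite on the support of a minimizer.

\subsection{Discreteness for three-point energies}
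For $n=3$, the following results appear in \cite{BFGMPV2}. The measure $\sigma$ is a minimizer for $p\in2\mathbb N$. For $0<p<1$, the minimizers are the uniform distributions over orthonormal bases, up to signs. For $p=1$, the minimizers on the circle are classified, and in general their supports have dimension at most $d-2$. Section 4 of that paper ends with the conjecture that all minimizers are discrete when $p\notin\mathbb N$. To our knowledge, this has not been proved for any $p>1$ in any dimension $d\ge2$.

We prove the conjecture for $d\le3$. For $d\ge4$ we prove it for every $p>2$ that is irrational or has denominator at least $d-1$. In these cases all minimizers have finite support. For $d\ge4$ the conjecture remains open when $1<p<2$, and when $p>2$ has denominator $q$ with $2\le q\le d-2$. In the latter case we bound the dimension of the support by $(d-q+1)/2$.

The two-point arguments do not carry over. For $n=3$, minimality gives positive semidefiniteness only for the kernel
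\[
|x\cdot y|^p\int|x\cdot w|^p\,|y\cdot w|^p\,d\mu(w).
\]
The second factor depends on the unknown measure and need not be smooth. It is itself positive semidefinite, and so it could mask the negative eigenvalues of the first factor.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains necessary conditions for minimality and background on analytic and definable sets. In Section \ref{sec:local} we state the main result (Theorem \ref{thm:main}) and show that, locally along the support, the functions $z\mapsto|x\cdot z|^p$ depend holomorphically on finitely many parameters (Proposition \ref{prop:chart}). In Section \ref{sec:cont} we continue this structure to complex vectors and prove a Liouville-type theorem for it (Proposition \ref{prop:liouville}). Section \ref{sec:dim} gives the dimension bound, which settles irrational exponents and denominators $q\ge d$. The case $q=d-1$, which is needed for $\Sph^2$, is treated in Section \ref{sec:curve}.

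Analytic continuation of positive semidefinite kernels goes back to Calabi \cite{Ca}. In \cite{Pa} it is carried out along an algebraic curve up to a moving zero of the inner product, whose multiplicity is then compared with the denominator of $p$. We use the same obstruction. Here, however, neither an analytic kernel nor an algebraic curve is given, and Propositions \ref{prop:chart} and \ref{prop:liouville} take their place.

\section{Notation and preliminaries}\label{sec:prelim}

We write $x\cdot y=\sum x_iy_i$ for the bilinear product on $\C^d$, so that $|x|^2=x\cdot\bar x$. Hilbert space inner products $\langle\cdot,\cdot\rangle$ are linear in the first variable. The \emph{denominator} of $p$ is the least positive integer $q$ with $pq\in\mathbb Z$. For irrational $p$ we set $q=\infty$.

Throughout, $d\ge2$, $n\ge3$, and $p>1$. We fix a minimizer $\mu$ of \eqref{eq:energy} among Borel probability measures, and put $S=\supp\mu$ and $I_*=I(\mu)>0$.

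\subsection{Potentials and the second variation}
Let $k(x,y)=|x\cdot y|^p$, and let $k_x\in C(S)$ be the restriction of $k(x,\cdot)$ to $S$. Let $\B\supset C(S)$ be the Banach space of bounded complex Borel functions on $S$, with the supremum norm. Define a continuous homogeneous polynomial on $\B$ by
\[
\Lambda(f)=\int_{S^{n-2}}\prod_i f(w_i)\prod_{i<j}k(w_i,w_j)\,d\mu(w_1)\cdots d\mu(w_{n-2}).
\]
For $n=3$ this is just $\int f\,d\mu$. Set
\[
L(x,y)=k(x,y)\,\Lambda(k_xk_y),\qquad V(x)=\int L(x,y)\,d\mu(y).
\]
The following necessary conditions are of a standard type, cf.\ \cite{BFGMPV1,BGMPV2}.

\begin{lemma}\label{lem:variation}
We have $V\ge I_*$ on $\Sph^{d-1}$ and $V=I_*$ on $S$. The kernel $L$ is positive semidefinite on $S$.
\end{lemma}

\begin{proof}
The derivative of $I((1-t)\mu+t\delta_x)$ at $t=0$ is $n(V(x)-I_*)$, so $V\ge I_*$. Since $V$ is continuous and $\int V\,d\mu=I_*$, equality holds on $S$. If $f$ is real and bounded with $\int f\,d\mu=0$, then
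\[
I((1+tf)\mu)=I_*+\binom n2t^2\iint L(x,y)f(x)f(y)\,d\mu(x)\,d\mu(y)+O(t^3),
\]
so the double integral is nonnegative. Adding a constant $c$ to $f$ increases it by $c^2I_*$. It is therefore nonnegative for all bounded real $f$, and the last claim follows from the continuity of $L$.
\end{proof}

Consequently, there is a continuous map $z\mapsto\Phi_z$ from $S$ to a real Hilbert space such that
\begin{equation}\label{eq:gram}
\langle\Phi_x,\Phi_z\rangle=L(x,z),\qquad x,z\in S.
\end{equation}
We denote the complexification of this space by $H$.

\subsection{Separated pairs}
Call $x,z\in S$ \emph{separated} if $\Lambda(k_xk_z)=0$. This is equivalent to $S\subset x^\perp\cup z^\perp$: if $w\in S$ is orthogonal to neither vector, the integrand defining $\Lambda(k_xk_z)$ is positive near $(w,\dots,w)$. In particular, separated points are orthogonal, and $L(x,z)>0$ whenever $x,z\in S$ and $x\cdot z\ne0$.

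\begin{lemma}\label{lem:separated}
If $p>2$ or $d\le3$, then the following condition holds.
\begin{itemize}
\item[(F)] Any two separated points have neighborhoods $S',S''$ in $S$ such that the functions $k_x|_{S''}$, $x\in S'$, span a finite-dimensional space.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x,z$ be separated, and put $y=x\cos\vartheta+z\sin\vartheta$ with $\vartheta>0$ small. Then $k_y=k_x\cos^p\vartheta+k_z\sin^p\vartheta$, so
\[
V(y)=I_*\cos^{(n-1)p}\vartheta+O(\vartheta^p).
\]
For $p>2$ this is less than $I_*$. Hence there are no separated pairs in that case.

In general, points $x'\in S$ near $x$ lie in $z^\perp$, and points $z'\in S$ near $z$ lie in $x^\perp$. If $d=2$, then $k(x',z')=0$. If $d=3$, then $k(x',z')=|x'\cdot v|^p|z'\cdot v|^p$, where $v$ is a unit vector orthogonal to $x$ and $z$.
\end{proof}

\subsection{Analytic sets}
We use the following classical facts. See \cite{Ch} for the first four, and \cite{BM} for the last, which is Hironaka's resolution of singularities. Here $\Omega$ is a domain in a finite-dimensional complex vector space, and analytic subsets of $\Omega$ are closed in $\Omega$.

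\begin{itemize}
\item[(A1)] For $T\subset\Omega$, the common zero set of all holomorphic functions on $\Omega$ that vanish on $T$ is analytic. We call it the \emph{analytic hull} of $T$. The irreducible components of an analytic set form a locally finite family, and the regular part of each is a connected manifold dense in it. A holomorphic map from a connected manifold to an analytic set takes values in one component.
\item[(A2)] (Hurwitz's theorem.) If holomorphic functions $f_i$ on a connected manifold converge locally uniformly to $f\not\equiv0$, then every zero of $f$ is a limit of zeros of the $f_i$.
\item[(A3)] (Maximum principle.) Let $X\subset\Omega$ be an irreducible analytic set of positive dimension, and let $B$ be a ball with $\overline B\subset\Omega$. If $u$ is continuous and plurisubharmonic near $\overline B$, then for each $a\in X\cap B$ there is $a'\in X\cap\partial B$ with $u(a')\ge u(a)$.
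\item[(A4)] The image of a holomorphic map between manifolds that has rank at most $m$ everywhere is contained in countably many complex submanifolds of dimension at most $m$.
\item[(A5)] Every irreducible analytic set is the image of a connected complex manifold under a proper holomorphic map.
\end{itemize}

\subsection{Definable sets}
By \emph{definable} we mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$; see \cite{vdD,DM}. Definable sets are closed under Boolean operations, products, and projections. They include semialgebraic sets, the graph of $|t|^p$, and the graphs of real-analytic functions restricted to compact semialgebraic subsets of their domains.

By \cite{DM}, every definable set is a finite disjoint union of \emph{cells}, which are definable, connected, real-analytic submanifolds. Its dimension is the largest dimension of these cells, and equals its Hausdorff dimension. A definable subset of a cell with empty relative interior has smaller dimension than the cell. The dimension of the image of a cell under a definable analytic map is the maximal rank of the map.

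We say that an arbitrary set $T$ is \emph{thick} in a cell $C$ if every definable set containing $T\cap C$ contains a nonempty open subset of $C$. In that case, a definable analytic function on $C$ that vanishes on $T\cap C$ vanishes identically.

\begin{lemma}\label{lem:thick}
Any subset $T$ of a definable set $D$ is covered by finitely many cells $C\subset D$ in which it is thick.
\end{lemma}

\begin{proof}
We use induction on $\dim D$, starting from the empty set. Decompose $D$ into cells. If $T$ is not thick in one of them, say $C$, then $T\cap C$ lies in a definable subset of $C$ of smaller dimension, and the induction hypothesis applies to it.
\end{proof}

\section{Discreteness and the local structure of the support}\label{sec:local}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $p>1$ be a non-integer with denominator $q\in\{2,3,\dots,\infty\}$. If $d\ge4$, assume that $p>2$. Let $\mu$ be any minimizer of the $n$-point $p$-frame energy on $\Sph^{d-1}$.
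\begin{enumerate}
\item If $q\ge d-1$, and in particular if $p$ is irrational, then $\supp\mu$ is finite.
\item If $q<d-1$, then $\supp\mu$ has Hausdorff dimension at most $(d-q+1)/2$.
\end{enumerate}
\end{theorem}

Together with the case $0<p<1$, which is \cite[Theorem 4.4]{BFGMPV2}, this gives the full conjecture in low dimensions.

\begin{corollary}
For every non-integer $p>0$, all minimizers of the three-point $p$-frame energy on $\Sph^1$ and $\Sph^2$ have finite support.
\end{corollary}

From now on we assume the hypotheses of Theorem \ref{thm:main}, so that (F) holds. The proof has three ingredients: local charts for $S$, analytic continuation, and a count of multiplicities of zeros. We start with a factorization lemma that is used in the first two.

\begin{lemma}\label{lem:factor}
Let $b\in\C^d\setminus\{0\}$, and let $B$ be the open ball with center $b$ and radius $\rho=|b|/(6\sqrt d)$. Then $\operatorname{Re}(x\cdot\bar y)>0$ for $x,y\in B$. Suppose that a family of triples $(x_s,\kappa_s,\Psi_s)\in B\times\B\times H$ satisfies
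\[
\langle\Psi_s,\Psi_t\rangle=(x_s\cdot\overline{x_t})^p\,\Lambda(\kappa_s\overline{\kappa_t})
\]
for all $s,t$, with the principal branch of the power. Then there is a holomorphic map $\Theta:B\times\B\to H$ with $\Theta(x_s,\kappa_s)=\Psi_s$ for all $s$.
\end{lemma}

\begin{proof}
For $x,y$ in the polydisc of radius $2\rho$ about $b$, we have $\big|x\cdot\bar y-|b|^2\big|\le\frac79|b|^2$. By the Cauchy estimates,
\[
(x\cdot\bar y)^p=\sum_{\alpha,\beta}c_{\alpha\beta}\,\varphi_\alpha(x)\overline{\varphi_\beta(y)},\qquad
\varphi_\alpha(x)=\frac{(x-b)^\alpha}{\rho^{|\alpha|}},\qquad c_{\alpha\beta}=O(2^{-|\alpha|-|\beta|}).
\]
The map $\varphi=(\varphi_\alpha):B\to\ell^2$ is holomorphic, and the matrix $(c_{\alpha\beta})$ is bounded on $\ell^2$. Put
\[
F(x,f)=\varphi(x)\otimes f^{\otimes(n-2)}\in\ell^2\otimes L^2(\mu^{n-2}),\qquad F_s=F(x_s,\kappa_s).
\]
Since $0\le k\le1$, there is a bounded operator $G$ with $\langle\Psi_s,\Psi_t\rangle=\langle GF_s,F_t\rangle$. Hence
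$\|\sum c_s\Psi_s\|^2\le\|G\|\,\|\sum c_sF_s\|^2$
for all finite sums. Thus $F_s\mapsto\Psi_s$ extends to a bounded linear operator, and we let $\Theta$ be its composition with $F$.
\end{proof}

The next proposition is the key step. We read \eqref{eq:gram} as an equation for the function $k_x$. One side contains its value at $z$, while the other involves it only through averages.

\begin{proposition}\label{prop:chart}
Every $x_0\in S$ has a compact neighborhood $S_0$ in $S$ with the following property. There are an open polydisc $U\subset\C^d\times\C^N$, holomorphic maps $\widehat\kappa:U\to C(S)$ and $\widehat\Phi:U\to H$, and a continuous map $\iota:S_0\to U$ of the form $\iota(x)=(x,\theta(x))$, such that
\[
\widehat\kappa(\iota(x))=k_x,\qquad\widehat\Phi(\iota(x))=\Phi_x,\qquad x\in S_0.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:factor} with $b=x_0$ to the triples $(x,k_x,\Phi_x)$, $x\in S\cap B$. This gives $\Phi_x=\Theta(x,k_x)$.

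The points separated from $x_0$ form a compact set, possibly empty. By (F), there is a continuous function $\chi\ge0$ on $S$, positive on this set, such that the functions $\chi k_x$, for $x\in S$ near $x_0$, span a finite-dimensional space. Let $\Pi$ be a bounded projection of $C(S)$ onto that space. For $p>2$ one can take $\chi=0$ and $\Pi=0$.

Define a holomorphic map $\mathcal G:B\times C(S)\to C(S)$ by
\[
\mathcal G(x,f)(z)=f(z)\,\Lambda(fk_z)-\langle\Theta(x,f),\Phi_z\rangle+\big(\chi f-\Pi(\chi f)\big)(z).
\]
By \eqref{eq:gram}, $\mathcal G(x,k_x)=0$ for $x\in S$ near $x_0$. The derivative $\mathcal D$ of $\mathcal G$ with respect to $f$ at $(x_0,k_{x_0})$ is
\begin{align*}
(\mathcal Dh)(z)={}&\big(\Lambda(k_{x_0}k_z)+\chi(z)\big)h(z)-\Pi(\chi h)(z)\\
&+k_{x_0}(z)\,\Lambda'(k_{x_0}k_z)[hk_z]-\langle\partial_f\Theta(x_0,k_{x_0})h,\Phi_z\rangle.
\end{align*}
The first term is multiplication by a strictly positive continuous function, so it is invertible. The second has finite rank. Each of the last two has the form $\lambda_z(h)$, where $z\mapsto\lambda_z$ is norm continuous from $S$ to $C(S)^*$. These define compact operators by the Arzel\`a--Ascoli theorem. Hence $\mathcal D$ is Fredholm.

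We finish by Lyapunov--Schmidt reduction. Let $\pi_0$ and $\pi_1$ be bounded projections onto $\ker\mathcal D\cong\C^N$ and $\operatorname{im}\mathcal D$. The map $h\mapsto(\pi_1\mathcal Dh,\pi_0h)$ is an isomorphism onto $\operatorname{im}\mathcal D\times\ker\mathcal D$. By the holomorphic implicit function theorem, for $(x,\theta)$ in a polydisc $U\subset B\times\C^N$ about $(x_0,\pi_0k_{x_0})$, the equations
\[
\pi_1\mathcal G(x,f)=0,\qquad\pi_0f=\theta
\]
have a unique solution $f=\widehat\kappa(x,\theta)$ near $k_{x_0}$, and it is holomorphic in $(x,\theta)$. By uniqueness, $k_x=\widehat\kappa(x,\pi_0k_x)$ for $x\in S$ near $x_0$. We take $\theta(x)=\pi_0k_x$ and $\widehat\Phi(x,\theta)=\Theta(x,\widehat\kappa(x,\theta))$.
\end{proof}

Cover $S$ by finitely many such sets $S_0$. In each chart, $T=\iota(S_0)$ lies in a closed polydisc $U'\subset U$, and we apply Lemma \ref{lem:thick} to $T\subset U'\cap(\Sph^{d-1}\times\C^N)$. This gives finitely many cells $C$. Writing $x:C\to\Sph^{d-1}$ for the projection, we have
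\begin{equation}\label{eq:cover}
S=\bigcup_C x(T\cap C).
\end{equation}
It remains to bound the dimensions of the sets $x(C)$.

\section{Analytic continuation of the support}\label{sec:cont}

Fix one of these cells $C$ with $m=\dim x(C)\ge1$. Let $W\subset\C^d$ be the complex span of $x(C)$. Since $W$ is spanned by real vectors, the bilinear product is nondegenerate on it. Let $S_W$ be the set of $z\in S$ not orthogonal to $W$. For $z\in S_W$, let $\hat z$ be the orthogonal projection of $z$ onto $W$, normalized to unit length.

A \emph{patch} is a connected complex manifold $M$ together with holomorphic maps $x:M\to W\setminus\{0\}$, $\kappa:M\to\B$, and $\Phi:M\to H$ that satisfy the following conditions. We write $\kappa_s$ for $\kappa(s)$.
\begin{itemize}
\item[(P1)] $|\kappa_s(z)|=|x(s)\cdot z|^p$ for all $s\in M$ and $z\in S$.
\item[(P2)] $\langle\Phi(s),\Phi(t)\rangle=(x(s)\cdot\overline{x(t)})^p\,\Lambda(\kappa_s\overline{\kappa_t})$ for $(s,t)$ in a neighborhood of the diagonal.
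\item[(P3)] $\langle\Phi(s),\Phi_z\rangle=\kappa_s(z)\,\Lambda(\kappa_sk_z)$ for all $z\in S$. For $z\in S_W$, this function of $s$ is not identically zero.
\item[(P4)] $x(M)$ spans $W$, and the induced map $M\to\mathbb P(W)$ has maximal rank at least $m$.
\end{itemize}
By (P1), the function $\kappa_s(z)$ is locally a constant multiple of a branch of $(x(s)\cdot z)^p$ wherever it is nonzero. Therefore
\begin{equation}\label{eq:ode}
(x(s)\cdot z)\,d\kappa_s(z)=p\,\kappa_s(z)\,d(x(s)\cdot z).
\end{equation}
A nonempty connected open subset of a patch is a patch. If $g$ is holomorphic on $M$, the rescaled maps $(e^gx,\,e^{pg}\kappa,\,e^{(n-1)pg}\Phi)$ also form a patch.

\begin{lemma}\label{lem:initial}
The complexification of a small neighborhood of any point of $C$ is a patch.
\end{lemma}

\begin{proof}
Extend a local real-analytic parametrization of $C$ holomorphically to a small complex ball $M$. Compose it with the projection to $\C^d$ and with $\widehat\kappa$ and $\widehat\Phi$.

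The identities in (P2) and (P3) hold on $T\cap C$ by \eqref{eq:gram}. By thickness they hold on $C$; for (P2), we argue in one variable at a time. They extend to $M$ by the identity theorem. If $z\in S_W$, then by thickness $x(s)\cdot z\ne0$ for some $s\in T\cap C$, and there $L(x(s),z)>0$. This proves (P3). Condition (P4) holds because $C$ is connected and $x$ is analytic.

We turn to (P1). If $z\notin S_W$, then $\kappa_s(z)$ vanishes on $T\cap C$, and hence identically. Let $z\in S_W$. The definable set $\{s\in C:\kappa_s(z)=|x(s)\cdot z|^p\}$ contains $T\cap C$, so it contains an open subset of $C$. Therefore \eqref{eq:ode} holds on $C$, and hence on $M$. It follows that $|\kappa_s(z)|/|x(s)\cdot z|^p$ is constant on the connected set $\{s\in M:x(s)\cdot z\ne0\}$. The constants for overlapping neighborhoods in $C$ agree, so they all equal $1$.
\end{proof}

Condition (P1) restricts the zeros of $x(s)\cdot z$ for $z\in S$. We now show that the same restriction holds when $z$ moves in complex families that cover $S$.

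\begin{lemma}\label{lem:zeros}
There are connected complex manifolds $Y_1,\dots,Y_J$, compact sets $K_j\subset Y_j$, and holomorphic maps $\zeta:Y_j\to W\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item The sets $\zeta(K_j)$ are definable, and their union contains $\hat z$ for every $z\in S_W$.
\item For every patch $M$ and every $j$, the function $\ell(s,\eta)=x(s)\cdot\zeta(\eta)$ on $M\times Y_j$ has no zeros if $q=\infty$. If $q<\infty$, it is locally the $q$th power of a holomorphic function.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of the finitely many charts, consider the relatively compact set
\[
\widehat T=\{(\iota(z),\hat z):z\in S_0\cap S_W\}\subset U\times W
\]
and its analytic hull $Z$. We write points of $U\times W$ as $(\xi,\zeta)$. On $Z$ we have $\zeta\cdot\zeta=1$, so $\zeta\ne0$. Only finitely many components of $Z$ meet $\widehat T$. Let the $Y_j$ be their resolutions from (A5). Let $K_j$ be a finite union of closed coordinate polydiscs that contains the preimage of $\widehat T$. Then (1) holds.

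Given a patch, define holomorphic functions on $M\times U\times W$ by
\[
F=\big\langle\Phi(s),\overline{\widehat\Phi(\xi)}\big\rangle,\qquad G=\Lambda\big(\kappa_s\,\widehat\kappa(\xi)\big),\qquad\ell=x(s)\cdot\zeta,
\]
where the bar is the conjugation of $H$. At $(\xi,\zeta)=(\iota(z),\hat z)$, condition (P3) says that $F=\kappa_s(z)G$. Hence \eqref{eq:ode} gives
\begin{equation}\label{eq:logder}
\ell\,(G\,d_sF-F\,d_sG)=p\,FG\,d_s\ell .
\end{equation}
Both sides are holomorphic in $(\xi,\zeta)$, so \eqref{eq:logder} holds on $M\times Z$, and hence on $M\times Y_j$. Since $Y_j$ has a point above $\widehat T$, condition (P3) shows that $FG\not\equiv0$ there. Thus $R=F/G$ is a nonzero meromorphic function on $M\times Y_j$, and $d_sR/R=p\,d_s\ell/\ell$.

Let $\Sigma$ be a component of the zero divisor of $\ell$, with multiplicity $r$. By (P4), $\ell(\cdot,\eta)\not\equiv0$ for every $\eta$. Hence at a generic point of $\Sigma$, some disc of the form $\Delta\times\{\eta\}$ is transversal to $\Sigma$. Taking residues on this disc, we find that the order of $R$ along $\Sigma$ is $pr$. Therefore $pr\in\mathbb Z$, which proves (2).
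\end{proof}

Choose a vector $\zeta_j\in\zeta(Y_j)$ for each $j$. Let $e\in W\setminus\{0\}$ be a vector to be specified later, and let
\[
A=\{a\in W:a\cdot e=1\}.
\]
Let $\OO\subset A$ be the union of the sets $x(M)$ over all patches with $x(M)\subset A$. By Lemma \ref{lem:initial} and rescaling, $\OO$ is nonempty. The next lemma says that, away from the finitely many hyperplanes $\zeta_j^\perp$, patches extend over balls of locally uniform size.

\begin{lemma}\label{lem:extend}
Let $b\in A$ satisfy $b\cdot\zeta_j\ne0$ for all $j$. There is an open ball $B\subset W$ centered at $b$ with the following property. Every point of $\OO\cap B$ lies on an irreducible analytic subset $X$ of $B$ such that $X\subset A$, $\dim X\ge m$, and the regular part $X_{\mathrm{reg}}$ is a patch, with $x$ the inclusion. In particular, $X_{\mathrm{reg}}\subset\OO$.
\end{lemma}

\begin{proof}
We may assume that $b\in\overline\OO$. We take $B$ inside the ball of Lemma \ref{lem:factor}. After shrinking $B$, we shall construct holomorphic functions $h_z$ on $B$, for $z\in S$, which are uniformly bounded and Borel in $z$. We shall also construct a set $B^*\supset\OO\cap B$, defined by holomorphic equations on $B$, such that
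\begin{equation}\label{eq:h}
|h_z(a)|=|a\cdot z|^p,\qquad a\in B^*.
\end{equation}
For $z\notin S_W$ we take $h_z=0$. Note that $b\cdot\zeta\not\equiv0$ on each $Y_j$.

Suppose first that $q=\infty$. By Lemma \ref{lem:zeros} and (A2), the function $b\cdot\zeta$ has no zeros on $Y_j$. Since the $K_j$ are compact, $|b\cdot\hat z|$ is bounded away from zero for $z\in S_W$. For small $B$ we can therefore take $B^*=B$ and
\[
h_z(a)=|b\cdot z|^p\Big(\frac{a\cdot z}{b\cdot z}\Big)^p .
\]

Now suppose that $q<\infty$. Near any point of $K_j$, choose coordinates $\eta=(\eta',u)$ in which the Weierstrass preparation theorem applies. On a small product $B\times O$ it gives
\[
a\cdot\zeta(\eta)=\omega(a,\eta)^q\,P(a,\eta';u).
\]
Here $\omega$ has no zeros, and $P$ is a monic polynomial in $u$, possibly of degree zero, with all its roots in the $u$-disc. For $a\in\OO\cap B$, Lemma \ref{lem:zeros} shows that $P(a,\eta';\cdot)$ is the $q$th power of a monic polynomial. In particular, $q$ divides $\deg P$.

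Let $P_1$ be the monic polynomial part of the expansion of $P^{1/q}$ at $u=\infty$. Its coefficients are polynomials in those of $P$. Thus $g=\omega P_1$ is holomorphic on $B\times O$, and it is bounded after shrinking. Moreover,
\begin{equation}\label{eq:root}
g(a,\eta)^q=a\cdot\zeta(\eta)\quad\text{for all }\eta\in O
\end{equation}
whenever $a\in\OO\cap B$. Cover the $K_j$ by finitely many such sets $O$, with a common ball $B$, and let $B^*$ be defined by all the equations \eqref{eq:root}. A continuous surjection of compact metric spaces has a Borel section. Hence we can choose $\eta(z)\in\bigsqcup K_j$ with $\zeta(\eta(z))=\hat z$, and a set $O$ containing it, in a Borel manner. Then $h_z(a)=(z\cdot\hat z)^p\,g(a,\eta(z))^{pq}$ satisfies \eqref{eq:h}.

In either case, take a point of $\OO\cap B$. Choose a patch $M$ through it, so small that $x(M)\subset A\cap B$ and (P2) holds on all of $M\times M$. The holomorphic functions $\kappa_s(z)$ and $h_z(x(s))$ of $s$ have the same modulus. Thus $\kappa_s(z)=c(z)h_z(x(s))$ with $|c(z)|=1$, where we set $c=1$ outside $S_W$. Evaluating on a countable dense subset of $M$ shows that $c$ is Borel. Put
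\[
\widetilde\kappa_a(z)=c(z)h_z(a),\qquad\widetilde\Phi(a)=\Theta(a,\widetilde\kappa_a),\qquad a\in B,
\]
where $\Theta$ is given by Lemma \ref{lem:factor} for the triples $(x(s),\kappa_s,\Phi(s))$. By the Cauchy estimates, $\widetilde\kappa:B\to\B$ is holomorphic, and hence so is $\widetilde\Phi$. At $a=x(s)$ these maps agree with $\kappa_s$ and $\Phi(s)$.

The analytic hull of $x(M)$ in $B$ is contained in $A\cap B^*$, so (P1) holds on it. The identities in (P2) and (P3) also extend to the hull, again one variable at a time for (P2). Let $X$ be a component of the hull that contains $x(M)$. Then $\dim X\ge m$, and a holomorphic function on $B$ that vanishes on $X_{\mathrm{reg}}$ also vanishes on $x(M)$. This gives (P4) and the nonvanishing in (P3) for $X_{\mathrm{reg}}$.
\end{proof}

We do not know that $\OO$ is closed or algebraic. Nevertheless, it satisfies a form of Liouville's theorem.

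\begin{proposition}\label{prop:liouville}
Let $f$ be a polynomial on $A$. If $|f(a)|\,|a|^\gamma$ is bounded on $\OO$ for some $\gamma>0$, then $f=0$ on $\OO$. In particular, $\OO$ is unbounded.
\end{proposition}

\begin{proof}
Suppose that $f$ does not vanish on all of $\OO$. Choose $0<\varepsilon<\gamma/(J+1)$ and put
\[
\psi(a)=\log|f(a)|+\varepsilon\log|a|+\varepsilon\sum_{j=1}^J\log|a\cdot\zeta_j|.
\]
By (P4), $\psi$ is finite somewhere on $\OO$. By hypothesis, it is bounded above on $\OO$ and tends to $-\infty$ as $|a|\to\infty$ in $\OO$. Hence there is a sequence $a_i\in\OO$ with $\psi(a_i)\to\sup_\OO\psi$ that converges to some $b\in A$. Since the supremum is finite, $f(b)\ne0$ and $b\cdot\zeta_j\ne0$ for all $j$.

Let $B$ be the ball of Lemma \ref{lem:extend}. The function $\log|a|$ is strictly plurisubharmonic on the affine hyperplane $A$, and the other terms of $\psi$ are pluriharmonic near $b$. So there are $r,c>0$ such that, for all large $i$, the closed ball $|a-a_i|\le r$ lies in $B$ and $\psi(a)-c|a-a_i|^2$ is plurisubharmonic near its intersection with $A$.

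Apply (A3) to the analytic set $X\ni a_i$ from Lemma \ref{lem:extend}. We obtain $a'\in X$ with $\psi(a')\ge\psi(a_i)+cr^2$. Since $X_{\mathrm{reg}}\subset\OO$ is dense in $X$, this gives $\sup_\OO\psi\ge\psi(a_i)+cr^2$, which is false for large $i$.

If $\OO$ were bounded, the first assertion would apply to $f=1$. This is impossible because $\OO\ne\emptyset$.
\end{proof}

\section{The support has dimension at most $(d-q+1)/2$}\label{sec:dim}

Proposition \ref{prop:liouville} forces the function $\ell$ of Lemma \ref{lem:zeros} to have zeros, and these zeros have multiplicity at least $q$. We show that this requires $W$ to be large.

\begin{proposition}\label{prop:dim}
If $m=\dim x(C)\ge1$, then $q<\infty$ and $2m\le\dim W-q+1$.
\end{proposition}

\begin{proof}
Put $w=\dim W$. For $z\in x(T\cap C)$ we have $\hat z=z$. So the definable sets $\{s\in C:x(s)\in\zeta(K_j)\}$ cover $T\cap C$. By thickness one of them, say the one with $j=1$, contains an open subset of $C$. Hence $\zeta(Y_1)$ spans $W$, and its image in $\mathbb P(W)$ contains an $m$-dimensional manifold of real points. Such a manifold is totally real. By (A4) and Baire's theorem, the map $Y_1\to\mathbb P(W)$ has maximal rank at least $m$.

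Let $E_i(\eta)$ be the span of the partial derivatives of $\zeta$ of order at most $i$ at $\eta\in Y_1$. At generic points, $\dim E_1\ge m+1$. If $E_{i+1}=E_i$ on a connected open set where $\dim E_i$ is constant, then $E_i$ is constant there, and so it equals $W$. Therefore, for $q<\infty$, there is a nonempty connected open set $Y'\subset Y_1$ on which $\dim E_{q-1}$ is constant and
\begin{equation}\label{eq:osc}
\dim E_{q-1}\ge\min(w,\ m+q-1).
\end{equation}
For $q=\infty$, put $Y'=Y_1$. Choose $\eta_0\in Y'$ and take $e=\zeta(\eta_0)$.

By Proposition \ref{prop:liouville}, there are $a_i\in\OO$ with $|a_i|\to\infty$ and $a_i/|a_i|\to b$. The function $b\cdot\zeta$ vanishes at $\eta_0$. It is not identically zero, because $\zeta(Y_1)$ spans $W$. By (A2), $a_i\cdot\zeta$ has a zero in $Y'$ for large $i$. Lemma \ref{lem:zeros} now shows that $q<\infty$.

We thus have a patch $M$ and points $s_1\in M$, $\eta_1\in Y'$ with $x(s_1)\cdot\zeta(\eta_1)=0$. Choose a disc $\Delta\subset Y'$ through $\eta_1$ on which $x(s_1)\cdot\zeta\not\equiv0$. By (A2), for every $s$ near $s_1$ the function $x(s)\cdot\zeta$ vanishes at some $\eta\in\Delta$. Since it is locally a $q$th power on $Y_1$, the vector $x(s)$ annihilates $E_{q-1}(\eta)$. In particular, $E_{q-1}\ne W$.

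By \eqref{eq:osc}, the pairs $(\eta,[a])\in\Delta\times\mathbb P(W)$ such that $a$ annihilates $E_{q-1}(\eta)$ form a complex manifold of dimension at most $w-m-q+1$. Its image in $\mathbb P(W)$ contains the image of an open subset of $M$. By (P4), $m\le w-m-q+1$.
\end{proof}

\section{Rational normal curves and the case $q=d-1$}\label{sec:curve}

When $q=d-1$, positivity alone cannot be expected to exclude curves. Indeed, the unit vectors $v^{\otimes q}$, $v\in\Sph^1$, span a space of dimension $q+1$, and on a short arc of them $k$ is the positive semidefinite kernel $(v\cdot v')^{pq}$. We show that the support would have to lie on a curve of this kind, and then use the first variation to rule this out.

\begin{proposition}\label{prop:curve}
It is impossible that $m=1$, $W=\C^d$, and $d=q+1$.
\end{proposition}

\begin{proof}
Assume that these equalities hold.

\emph{Step 1: $\OO$ lies on a rational normal curve.}
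Let $Y_1$ be as in the proof of Proposition \ref{prop:dim}. In a coordinate ball of $Y_1$, choose $d$ points at which the values of $\zeta$ are linearly independent. Along a polynomial path passing close enough to them, the Wronskian of $\zeta$ is not identically zero. Complexifying near a suitable parameter, we get a holomorphic curve $\zeta(u)$, for $u$ in a disc about $0$, with nowhere vanishing Wronskian. The linear forms $\lambda_i(a)=a\cdot\zeta^{(i)}(0)$, $0\le i\le q$, are coordinates on $\C^d$. Take $e=\zeta(0)$, so that $A=\{\lambda_0=1\}$.

Define $\zeta^*(u)$ by
\[
\zeta^*(u)\cdot y=\det\big(\zeta(u),\zeta'(u),\dots,\zeta^{(q-1)}(u),y\big).
\]
Then $\zeta^*(u)\cdot\zeta(v)=(v-u)^q\omega(u,v)$ with $\omega(0,0)\ne0$. Hence $\lambda_i(\zeta^*(u))$ has a zero of order exactly $q-i$ at $u=0$. Put $a(u)=\zeta^*(u)/\lambda_0(\zeta^*(u))$. Then $\lambda_i(a(u))$ has a pole of order exactly $i$, and $|a(u)|\asymp|u|^{-q}$. So there are polynomials $R_i$ of degree $i$, for $2\le i\le q$, such that $f_i=\lambda_i-R_i(\lambda_1)$ satisfies $f_i(a(u))=O(u)$.

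Consider a sequence $a_r\in\OO$ with $|a_r|\to\infty$. By (A2), along a subsequence the function $a_r\cdot\zeta$ has a zero $u_r\to0$. By Lemma \ref{lem:zeros}, this zero has order at least $q$, so $a_r=a(u_r)$. It follows that $|f_i(a)|\,|a|^{1/q}$ is bounded on $\OO$. By Proposition \ref{prop:liouville},
\[
\OO\subset\Gamma=\{a\in A:\ \lambda_i(a)=R_i(\lambda_1(a)),\ 2\le i\le q\}.
\]
The projective closure $\overline\Gamma$ is a rational normal curve of degree $q$. By Lemma \ref{lem:initial}, it contains the projective image of $x(C)$.

\emph{Step 2: all but finitely many points of $S$ are osculating.}
Call $z\in S$ \emph{osculating} if the hyperplane $z^\perp$ meets $\overline\Gamma$ at a single point, necessarily with multiplicity $q$.

Let $\Gamma^0$ be $\Gamma$ with its finitely many points on the hyperplanes $\zeta_j^\perp$ removed. This set is connected and meets $\OO$. Let $b\in\Gamma^0\cap\overline\OO$, and apply Lemma \ref{lem:extend} to a point of $\OO$ in the connected component of $\Gamma\cap B$ that contains $b$. The resulting set $X$ lies in $\Gamma$ by Step 1, so it is exactly this component. Thus a neighborhood of $b$ in $\Gamma$ is a patch. By connectedness, this holds at every point of $\Gamma^0$.

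By (P1), for $z\in S$ every zero of $a\mapsto a\cdot z$ on $\Gamma^0$ has multiplicity divisible by $q$. Hence either $z$ is osculating, or $z^\perp$ meets $\overline\Gamma$ only in the finite set $\overline\Gamma\setminus\Gamma^0$. Only finitely many hyperplanes are of the second kind.

\emph{Step 3: every point of $S$ is osculating.}
The curve $\overline\Gamma$ has infinitely many real points, so it has a real parametrization. More precisely, for each real unit vector $y$ with $[y]\in\overline\Gamma$, there is a real polynomial map $\nu(t)$ of degree $q$ that parametrizes $\overline\Gamma$ and has $\nu(0)=y$. If $z$ is osculating, then $\nu(t)\cdot z=\pm(\alpha+\beta t)^q$ with $\alpha,\beta\in\R$. Otherwise this polynomial has a complex root of multiplicity between $1$ and $q-1$.

By thickness, there is $s_0\in T\cap C$ at which $x$ has rank one and such that $y=x(s_0)$ is osculating and is not orthogonal to any non-osculating point. Choose an analytic arc $s(t)$ in $C$ with $s(0)=s_0$ and $x(s(t))=\nu(t)/|\nu(t)|$. Put $\rho_z(t)=|\nu(t)|^p\kappa_{s(t)}(z)$. These analytic functions are real, since $\kappa_s(z)$ is real on $T\cap C$. They satisfy $|\rho_z(t)|=|\nu(t)\cdot z|^p$ and $\rho_z(0)=k(y,z)$. For osculating $z$, it follows that $\rho_z=\pm(\alpha+\beta t)^{pq}$ is a polynomial of degree at most $pq$. For the other $z$, we have $\rho_z=|\nu\cdot z|^p$ near $t=0$.

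The identity $V=I_*$ extends from $T\cap C$ to $C$, in the form
\begin{equation}\label{eq:classes}
\int_{S^{n-1}}\prod_i\rho_{w_i}(t)\prod_{i<j}k(w_i,w_j)\,d\mu(w_1)\cdots d\mu(w_{n-1})=I_*\,\big(\nu(t)\cdot\nu(t)\big)^{(n-1)p/2}.
\end{equation}
The left side is a finite sum $\sum_F P_F(t)\prod_{z\in F}\rho_z(t)$ over multisets $F$ of non-osculating points. Here the $P_F$ are polynomials with $P_F(0)\ge0$. Suppose that a non-osculating point $z_0$ exists. It is isolated in $S$, because the set of osculating points is closed and cofinite, so it is an atom of $\mu$. Looking at tuples near $(y,\dots,y)$ and $(z_0,y,\dots,y)$, we see that $P_\emptyset(0)>0$ and $P_{\{z_0\}}(0)>0$.

Every term on either side of \eqref{eq:classes} is a constant times a product $\prod_i(t-t_i)^{\gamma_i}$. Group the terms by the class of $(\gamma_i)$ modulo integers. Different classes transform by different characters under monodromy, so \eqref{eq:classes} holds in each class separately. The terms with $F=\emptyset$ and $F=\{z_0\}$ lie in different classes, and the sum on the left over either class is positive at $t=0$. The right side belongs to a single class. This contradiction shows that $z_0$ does not exist.

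\emph{Step 4: the first variation.}
The set $x(T\cap C)$ is infinite, so it has an accumulation point $y\in S$, and $[y]\in\overline\Gamma$. Take $\nu$ with $\nu(0)=y$. Since $p>1$, the function $V$ is continuously differentiable on $\R^d$. It is homogeneous of degree $(n-1)p$, and its minimum on the sphere is attained at $y$. Hence $\nabla V(y)=(n-1)pI_*y$, that is,
\begin{equation}\label{eq:grad}
y=\int_{\{z:\ y\cdot z\ne0\}}\frac{z}{y\cdot z}\,d\mu_y(z),\qquad d\mu_y(z)=\frac{L(y,z)}{I_*}\,d\mu(z).
\end{equation}
Here $\mu_y$ is a probability measure. By Step 3, $\nu(t)\cdot z=(y\cdot z)(1+\tau_zt)^q$ with $\tau_z\in\R$ whenever $y\cdot z\ne0$. Pairing \eqref{eq:grad} with $\nu(t)$ gives
\[
(1+\tau_yt)^q=\int(1+\tau_zt)^q\,d\mu_y(z).
\]
Since $q\ge2$, we may compare the coefficients of $t$ and $t^2$. We get $\int\tau_z\,d\mu_y=\tau_y$ and $\int\tau_z^2\,d\mu_y=\tau_y^2$. Thus $\tau_z=\tau_y$, and hence $z=\pm y$, for $\mu_y$-almost every $z$. As $L(y,z)>0$ for $z\in S$ near $y$, the point $y$ is isolated in $S$. This contradicts its choice.
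\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:cover} and Proposition \ref{prop:dim}, the set $S$ is covered by finitely many definable sets $x(C)$, each of which is a point or has dimension at most $(d-q+1)/2$. This proves (2).

Let $q\ge d-1$, and suppose that $m=\dim x(C)\ge1$ for some cell. Then $q<\infty$ and
\[
2\le2m\le\dim W-q+1\le d-q+1\le2 .
\]
So $m=1$, $W=\C^d$, and $d=q+1$, which Proposition \ref{prop:curve} excludes. Hence every $x(C)$ is a point, and $S$ is finite.
\end{proof}

\begin{remark}
Minimality was used only through Lemma \ref{lem:variation}, so the theorem also holds for local minimizers in the total variation norm. The assumption $p>2$ was used only to verify (F), and (F) holds at any separated pair in which one of the points is isolated. Thus for $1<p<2$ and $d\ge4$, the conclusions remain valid unless $S$ has two accumulation points $x,z$ with $S\subset x^\perp\cup z^\perp$. We have not been able to exclude this possibility.
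\end{remark}

\begin{remark}
For odd $p\ge3$ we do not know whether all minimizers are discrete, but some minimizer is. Indeed, Proposition \ref{prop:chart} and \eqref{eq:cover} hold for these $p$ as well. By thickness, $\kappa_s(z)^2=(x(s)\cdot z)^{2p}$ on each cell, so $\kappa_s(z)=\pm(x(s)\cdot z)^p$ there, with a sign independent of $s$. Hence the functions $k_z$, $z\in S$, span a finite-dimensional subspace of $C(S)$. The energy of a measure on $S$ then depends on finitely many of its moments, and Carath\'eodory's theorem gives a finitely supported minimizer.
\end{remark}

\end{document}
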